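# The free cocompletion of a double category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patterson proved that the double category of families is the free coproduct completion of a double category. We extend this theorem from coproducts to all colimits. For every small double category $\mathbb D$, Paré's presheaves and modules form the free cocompletion of $\mathbb D$ with respect to colax functors. This cocompletion is an oplax double category in general, and is an equipment when $\mathbb D$ is one. In particular, $\mathbb P\mathsf{rof}$ is the free cocompletion of the terminal double category. Oplaxity is unavoidable: we exhibit a finite strict double category that has no free cocompletion among double categories.

## 1. Introduction

### Previous results

Following an idea of Paré, Patterson [Pat] defines coproducts in a double category by indexing families of proarrows by spans of sets. He proves the following.

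**Theorem** ([Pat, §5]). *The double category $\mathbb F\mathsf{am}(\mathbb D)$ has strong coproducts. Every colax functor from $\mathbb D$ to a double category with colax coproducts extends, uniquely up to isomorphism, to a coproduct-preserving colax functor on $\mathbb F\mathsf{am}(\mathbb D)$. In particular, $\mathbb S\mathsf{pan}$ is the free coproduct completion of the terminal double category.*

He asks whether this approach extends to general limits and colimits. The closest work is the following.

- Grandis and Paré [GP] construct double limits from products, equalizers and tabulators. Arkor and Clarke [AC] have announced a broader framework for limits that accommodates restrictions.
- Paré [P1] constructs a virtual double category $\widehat{\mathbb D}$ of presheaves and a dense Yoneda embedding $Y$. Arkor [A] gives $\widehat{\mathbb D}$ a universal property for maps *into* it. Paré [P2] and Thompson and Carlson [TC] give sufficient conditions for it to have composites.
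- Garner and Shulman [GS] and Kawase [Ka] characterize double categories of profunctors as cocompletions in a different sense, using collages whose universal properties involve the composition of proarrows.

To my knowledge, Patterson's universal property has not previously been extended to all colimits.

### New results

Replacing the sets in Patterson's definition by small categories gives *span-indexed colimits*. We call $\mathbb E$ *conically cocomplete* if it has these, and *cocomplete* if it also has cotabulators. No compatibility between colimits and composition of proarrows is assumed. An *oplax* double category has $n$-ary composites whose associativity constraints need not be invertible. Precise definitions are in §2.

Let $\widehat{\mathbb D}^{\mathrm c}\subseteq\widehat{\mathbb D}$ consist of the ordinary colimits of representable presheaves and all modules between them.

**Theorem A.** *Let $\mathbb D$ be any small double category.*

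1. *$\widehat{\mathbb D}$ is a cocomplete oplax double category. For every cocomplete oplax double category $\mathbb E$, and so for every cocomplete double category, restriction along $Y$ is an equivalence of categories*
$$\{\text{cocontinuous colax functors }\widehat{\mathbb D}\to\mathbb E\}\ \simeq\ \{\text{colax functors }\mathbb D\to\mathbb E\}.$$
2. *The same holds for $\widehat{\mathbb D}^{\mathrm c}$, with conical cocompleteness and conical cocontinuity.*
3. *$\mathbb F\mathsf{am}(\mathbb D)$ embeds fully faithfully in $\widehat{\mathbb D}$, and the same equivalence holds for it with respect to coproducts.*

Part (3) recovers Patterson's universal property. All three parts follow from one extension theorem for arbitrary classes of weights (Theorem 4.1).

**Theorem B.** *If $\mathbb D$ is a small equipment, for instance a bicategory, then $\widehat{\mathbb D}$ and $\widehat{\mathbb D}^{\mathrm c}$ are equipments. They are therefore its free cocompletion and free conical cocompletion among double categories. For the terminal double category they are $\mathbb P\mathsf{rof}$ and $\mathbb S\mathsf{pan}$.*

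**Theorem C.** *There is a finite strict double category that has neither a free cocompletion nor a free conical cocompletion among double categories and colax functors.*

The new content is the universal properties in Theorems A(1), A(2) and B, together with Theorem C. The presheaves and the Yoneda lemma are Paré's. The composability of modules used in Theorem B is essentially also his [P2], and we include a short proof. Our method is the nerve–realization argument combined with Kelly's doctrinal adjunction [Ke]; compare [IK] and [Ko].

## 2. Oplax double categories and their colimits

Double categories are pseudo, and $\odot$ is written in diagrammatic order. We write $\mathbb E_0$ for the category of objects and arrows, $\mathbb E_1$ for the category of proarrows and cells, and $s,t\colon\mathbb E_1\to\mathbb E_0$ for the boundaries. Both categories are locally small. A cell is *globular* if its boundaries are identities. The proarrows $x\nrightarrow y$ and globular cells form the *hom-category* $\mathbb E(x,y)$. Let $\mathbb E_n$ be the category of composable strings $\mathbf p=(p_1,\dots,p_n)$. A string of length zero is an object.

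An *equipment* is a double category in which $(s,t)$ is a fibration, or equivalently an opfibration [S, Theorem 4.1]. Cartesian lifts $q(f,g)\to q$ are *restrictions*, and opcartesian lifts are *extensions*. In an equipment, the cell $p(f,1)\odot q(1,g)\to p\odot q$ is cartesian [S, §4].

**Definition 2.1.** An *oplax double category* consists of $s,t\colon\mathbb E_1\to\mathbb E_0$ together with:

- functors $\langle-\rangle\colon\mathbb E_n\to\mathbb E_1$ for $n\ge0$, preserving outer boundaries and equal to the identity for $n=1$;
- natural globular cells $\gamma\colon\langle\mathbf p\rangle\to\langle\langle\mathbf p^1\rangle,\dots,\langle\mathbf p^k\rangle\rangle$, one for each division of $\mathbf p$ into consecutive, possibly empty, blocks.

The cells $\gamma$ are coassociative. They are identities if $k=1$ or all blocks have length $1$, and invertible if all blocks have length at most $1$.

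We write $\mathrm{id}_e$ for the empty composite at $e$, and $\ell\colon\langle\mathrm{id},p\rangle\to p$ and $r\colon\langle p,\mathrm{id}\rangle\to p$ for the inverses of the corresponding cells $\gamma$. A double category is the case in which every $\gamma$ is invertible.

We use the standard translation into virtual double categories [DPP], [CS, §5]. A *multicell* $\mathbf p\to q$ is a cell $\langle\mathbf p\rangle\to q$, and multicells compose using $\gamma$. Oplax double categories thereby correspond to virtual double categories with units in which every string has a *weak composite*. This is a globular multicell $c\colon\mathbf p\to\langle\mathbf p\rangle$ through which every multicell with domain $\mathbf p$ factors uniquely. It is *opcartesian* if the same holds for all domains $(\mathbf q,\mathbf p,\mathbf q')$. A virtual double category with units and opcartesian binary composites is a double category.

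**Definition 2.2.** A *colax functor* $G$ consists of functors $G_0,G_1$ commuting with $s,t$, and natural globular cells $G_{\mathbf p}\colon G\langle\mathbf p\rangle\to\langle G\mathbf p\rangle$. These cells are identities for $n=1$ and satisfy
$$\langle G_{\mathbf p^1},\dots,G_{\mathbf p^k}\rangle\circ G_{(\langle\mathbf p^1\rangle,\dots,\langle\mathbf p^k\rangle)}\circ G\gamma=\gamma\circ G_{\mathbf p}.\tag{1}$$
The nullary comparison is written $G_e\colon G\,\mathrm{id}_e\to\mathrm{id}_{Ge}$. A *transformation* $\alpha\colon G\to H$ is a pair of natural transformations, compatible with $s,t$, such that $\langle\alpha_{p_1},\dots,\alpha_{p_n}\rangle\circ G_{\mathbf p}=H_{\mathbf p}\circ\alpha_{\langle\mathbf p\rangle}$ for all $n\geq0$.

For double categories these are the usual notions, written in unbiased form.

**Definition 2.3.** A *span-indexed diagram* consists of a span of small categories $I\xleftarrow aA\xrightarrow bJ$ and functors $x\colon I\to\mathbb E_0$, $m\colon A\to\mathbb E_1$, $y\colon J\to\mathbb E_0$, with $sm=xa$ and $tm=yb$. A *cocone* with vertex $q$ consists of cocones $x\to sq$, $m\to q$ and $y\to tq$, where the outer two give the boundaries of the middle one. A *colimit* is a universal cocone whose outer cocones are colimits in $\mathbb E_0$.

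A *cotabulator* of $q$ is a cell $\tau\colon q\to\mathrm{id}_e$ that is a universal arrow from $q$ to the functor $\mathrm{id}\colon\mathbb E_0\to\mathbb E_1$.

We call $\mathbb E$ *conically cocomplete* if $\mathbb E_0$ is cocomplete and every span-indexed diagram has a colimit over any given colimit cocones of $x$ and $y$. It is *cocomplete* if it also has cotabulators.

A colax functor $G$ is *conically cocontinuous* if it preserves small colimits of objects and span-indexed colimits. It is *cocontinuous* if, moreover, $G_e\circ G\tau$ is a cotabulator whenever $\tau$ is.

When $I,A,J$ are discrete, span-indexed colimits are Patterson's coproducts.

**Lemma 2.4.** *A double category $\mathbb E$ is conically cocomplete if and only if it is an equipment in which $\mathbb E_0$ and all hom-categories are cocomplete.*

*Proof.* Extensions are colimits of shape $\{0\to1\}\leftarrow\{0\}\to\{0\to1\}$. Colimits of shape $1\leftarrow A\to1$ give colimits in the hom-categories.

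Conversely, extend each proarrow of a diagram along the given coprojections, and take the colimit $p$ in the resulting hom-category. Cells $p\to q$ with boundaries $(f,g)$ are globular cells $p\to q(f,g)$. These correspond to cocones with vertex $q$ whose outer cocones are induced by $f$ and $g$. ∎

Thus $\mathbb S\mathsf{pan}$ and $\mathbb P\mathsf{rof}$ are cocomplete, with pushouts and collages as cotabulators. So is $\mathbb S\mathsf{pan}(\mathcal C)^{\mathrm{op}}$ for any complete category $\mathcal C$, where $\mathrm{op}$ reverses arrows and cells.

## 3. Presheaves and nerves

Fix a small double category $\mathbb D$. We usually suppress its coherence isomorphisms. The following definitions are Paré's [P1].

A *presheaf* $X$ is a lax functor $\mathbb D^{\mathrm{op}}\to\mathbb S\mathsf{pan}$. Explicitly, it consists of:

- ordinary presheaves $X_0$ on $\mathbb D_0$ and $X_1$ on $\mathbb D_1$;
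- natural maps $s\colon X_1(m)\to X_0(sm)$ and $t\colon X_1(m)\to X_0(tm)$;
- units $1_\xi\in X_1(\mathrm{id}_x)$ for $\xi\in X_0(x)$, and products $u\cdot v\in X_1(m\odot n)$ for $u\in X_1(m)$ and $v\in X_1(n)$ with $tu=sv$.

Units and products are natural and satisfy the category axioms. Morphisms preserve all this structure. We write $\sigma^*$ for the action of an arrow or cell $\sigma$.

A *module* $M\colon X\nrightarrow X'$ is an ordinary presheaf on $\mathbb D_1$ with natural maps $s\colon M(m)\to X_0(sm)$ and $t\colon M(m)\to X'_0(tm)$, and natural commuting actions $u\cdot\mu$ of $X_1$ and $\mu\cdot u'$ of $X'_1$.

A *matching tuple* $\boldsymbol\mu$ for a string of modules $\mathbf M$ consists of a string $\mathbf m$ in $\mathbb D$ and elements $\mu_i\in M_i(m_i)$ with $t\mu_i=s\mu_{i+1}$. For the empty string at $X$, it is an element of some $X_0(x)$.

A *multicell* $\varphi\colon\mathbf M\to M'$, whose boundaries are presheaf morphisms $f$ and $g$, assigns to each matching tuple an element $\varphi(\boldsymbol\mu)\in M'\langle\mathbf m\rangle$ with boundaries $f(s\mu_1)$ and $g(t\mu_n)$. It must be

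- *natural* in $\mathbf m\in\mathbb D_n$;
- *balanced*: $\varphi(\dots,\mu_i\cdot u,\mu_{i+1},\dots)=\varphi(\dots,\mu_i,u\cdot\mu_{i+1},\dots)$;
- *equivariant*: $\varphi(u\cdot\mu_1,\dots)=f(u)\cdot\varphi(\boldsymbol\mu)$ and $\varphi(\dots,\mu_n\cdot u)=\varphi(\boldsymbol\mu)\cdot g(u)$.

For $n=0$, the last two conditions are replaced by $f(u)\cdot\varphi(tu)=\varphi(su)\cdot g(u)$.

These data form a virtual double category $\widehat{\mathbb D}$ with units ([P1], [A]). The unit $\mathrm{id}_X$ is $X_1$ acting on itself, and its universal nullary multicell is $c(\xi)=1_\xi$.

**Lemma 3.1.** *$\widehat{\mathbb D}$ is a cocomplete oplax double category with restrictions.*

*Proof.* Sort the elements of a module $X\nrightarrow X'$ by the triples $(m,\xi,\xi')$ over which they lie. Define $M'(f,g)$ to have as its elements of sort $(m,\xi,\xi')$ those of $M'$ of sort $(m,f\xi,g\xi')$. Then multicells into $M'$ with boundaries $(f,g)$ are exactly globular multicells into $M'(f,g)$.

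For fixed $X$ and $X'$, modules are the algebras of a small many-sorted equational theory, so they can be presented by generators and relations. For $n\ge2$, let $\langle\mathbf M\rangle$ have a generator $c(\boldsymbol\mu)$ for each matching tuple, with relations saying that $c$ is a globular multicell. It is universal among globular multicells, and hence among all multicells by the first paragraph. So weak composites exist.

The category $\widehat{\mathbb D}_0$ consists of the models of a small finite-limit sketch, so it is cocomplete [AR]. Given a span-indexed diagram and outer colimit cocones, take as generators all elements of the modules in the diagram. Impose the relations saying that the inclusions of generators are cells forming a cocone. The same argument shows that this is a colimit.

Finally, the cotabulator of $M\colon X\nrightarrow X'$ is the presheaf $(X_0+X'_0,\ X_1+M+X'_1)$, with products given by the products and actions. A morphism from it to $Z$ is precisely a cell $M\to\mathrm{id}_Z$. ∎

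In $\widehat{\mathbb D}$ we have $\ell(c(u,\mu))=u\cdot\mu$ and $r(c(\mu,u))=\mu\cdot u$.

### Nerves

Let $F\colon\mathbb D\to\mathbb E$ be a colax functor into an oplax double category. Its *nerve* $N=N_F$ is given by
$$(Ne)_0(x)=\mathbb E_0(Fx,e),\qquad (Nq)(m)=\mathbb E_1(Fm,q),\qquad (Ne)_1=N(\mathrm{id}_e).$$
For a multicell $\beta\colon\langle\mathbf q\rangle\to q'$, put
$$(N\beta)(\phi_1,\dots,\phi_n)=\beta\circ\langle\phi_1,\dots,\phi_n\rangle\circ F_{\mathbf m}.$$
By (1) and the naturality of $\gamma$, this assignment respects composition of multicells.

Define units, products and actions by applying $N$ to the unit multicells $()\to\mathrm{id}_e$ and to $\ell$ and $r$. Each associativity, unit, balancing or equivariance axiom is then the image of an equation between two multicells of $\mathbb E$. The two multicells agree after unit multicells are inserted in the inputs that act. They are therefore equal, by the invertibility condition in Definition 2.1. Thus $N\colon\mathbb E\to\widehat{\mathbb D}$ is a functor of virtual double categories, and $N(\mathrm{id}_e)=\mathrm{id}_{Ne}$.

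The Yoneda embedding $Y$ is the nerve of the identity functor of $\mathbb D$.

**Lemma 3.2** (Paré's Yoneda lemma). *Evaluation at identities gives bijections, compatible with boundaries,*
$$\widehat{\mathbb D}_0(Yx,X)\cong X_0(x),\qquad\{\text{multicells }(Ym_1,\dots,Ym_n)\to M\}\cong M\langle\mathbf m\rangle.$$

*Proof.* An element $\xi$ gives the morphism $\hat\xi$ with $\hat\xi(f)=f^*\xi$ on arrows and $\hat\xi(\sigma)=\sigma^*1_\xi$ on cells. An element $\mu$ gives the multicell $(\sigma_1,\dots,\sigma_n)\mapsto\langle\sigma_1,\dots,\sigma_n\rangle^*\mu$, with boundaries $\widehat{s\mu}$ and $\widehat{t\mu}$. Naturality and preservation of units force these formulas.

Balancing is associativity in $\mathbb D$. Equivariance and preservation of products follow from
$$(\sigma\odot\sigma')^*\mu=(\sigma\odot\sigma')^*(1_{s\mu}\cdot\mu)=\sigma^*1_{s\mu}\cdot\sigma'^*\mu$$
and its mirror image. ∎

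Write $\hat\mu\colon Ym\to M$ for the unary cell corresponding to $\mu\in M(m)$. By the lemma, the canonical cell $\langle Y\mathbf m\rangle\to Y\langle\mathbf m\rangle$ is invertible. Its inverse $Y_{\mathbf m}$ corresponds to $c(1,\dots,1)$, and these inverses make $Y$ a colax functor. Evaluating at the identity gives
$$\widehat{c(\boldsymbol\mu)}=\langle\hat\mu_1,\dots,\hat\mu_n\rangle\circ Y_{\mathbf m}.\tag{2}$$

## 4. The extension theorem

A *class of weights* $\mathbb A$ is a collection of presheaves, and of modules between them, that contains all $Yx$ and $Ym$ and a chosen weak composite of each of its strings, including the empty ones. Taking all morphisms and cells makes $\mathbb A$ an oplax double category. Its members may carry labels, such as a presentation as a coproduct, which morphisms ignore.

A colax functor $F\colon\mathbb D\to\mathbb E$ *has $\mathbb A$-weighted colimits* if one can choose:

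- for each presheaf $X$ in $\mathbb A$, a universal arrow $\eta_X\colon X\to N(LX)$ to the functor $N_0$;
- for each module $M\colon X\nrightarrow X'$ in $\mathbb A$, a proarrow $LM\colon LX\nrightarrow LX'$ and a universal arrow $\eta_M\colon M\to N(LM)$ to $N_1$, with boundaries $\eta_X$ and $\eta_{X'}$.

**Theorem 4.1.** *Suppose that $F$ has $\mathbb A$-weighted colimits. Then $L$ is a colax functor $\mathbb A\to\mathbb E$, and there is an invertible transformation $\iota\colon F\to LY$. For every colax functor $G\colon\mathbb A\to\mathbb E$, the map $\beta\mapsto\beta Y\circ\iota$ is a bijection from transformations $L\to G$ to transformations $F\to GY$.*

*Proof.* For $\xi\in X_0(x)$ and $\mu\in M(m)$, write $\eta\xi\colon Fx\to LX$ and $\eta\mu\colon Fm\to LM$ for their images. An element $u\in X_1(m)$ has two images, which we distinguish as $\eta u\colon Fm\to L\,\mathrm{id}_X$ and $\eta_X(u)\colon Fm\to\mathrm{id}_{LX}$.

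Universality makes $L_0$ and $L_1$ functors commuting with $s,t$, and $L\varphi\circ\eta\mu=\eta(\varphi\mu)$. Cells $L\langle\mathbf M\rangle\to q$ correspond to multicells $\mathbf M\to Nq$. In particular:

$(*)$ A cell out of $L\langle\mathbf M\rangle$ is determined by its boundaries and its composites with the cells $\eta(c\boldsymbol\mu)$.

**Step 1: the colax structure.** The multicell $Nc\circ(\eta,\dots,\eta)\colon\mathbf M\to N\langle L\mathbf M\rangle$ corresponds to a globular cell $L_{\mathbf M}\colon L\langle\mathbf M\rangle\to\langle L\mathbf M\rangle$, characterized by
$$L_{\mathbf M}\circ\eta(c\boldsymbol\mu)=\langle\eta\boldsymbol\mu\rangle\circ F_{\mathbf m}.\tag{3}$$
Here $\langle\eta\boldsymbol\mu\rangle=\langle\eta\mu_1,\dots,\eta\mu_n\rangle$, which for $n=0$ means $\mathrm{id}_{\eta\xi}$.

For $n=1$, $L_{\mathbf M}$ is the identity. It is natural by $(*)$: for a string of cells $\varphi_i$, both sides of the naturality square send $\eta(c\boldsymbol\mu)$ to $\langle\eta(\varphi_i\mu_i)\rangle_i\circ F_{\mathbf m}$.

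To check (1), divide $\mathbf M$ into blocks. We have $\gamma(c\boldsymbol\mu)=\gamma^*c(c\boldsymbol\mu^1,\dots,c\boldsymbol\mu^k)$, where the second $\gamma$ is that of $\mathbb D$. Using (3) twice, then (1) for $F$, then naturality of $\gamma$, we get
$$\begin{aligned}
\langle L_{\mathbf M^i}\rangle_i\circ L_{(\langle\mathbf M^i\rangle)_i}\circ L\gamma\circ\eta(c\boldsymbol\mu)
&=\langle\langle\eta\boldsymbol\mu^i\rangle\rangle_i\circ\langle F_{\mathbf m^i}\rangle_i\circ F_{(\langle\mathbf m^i\rangle)_i}\circ F\gamma\\
&=\langle\langle\eta\boldsymbol\mu^i\rangle\rangle_i\circ\gamma\circ F_{\mathbf m}\\
&=\gamma\circ L_{\mathbf M}\circ\eta(c\boldsymbol\mu).
\end{aligned}$$
By $(*)$, $L$ is colax. We also have
$$L_X\circ\eta u=\eta_X(u)\qquad(u\in X_1(m)).\tag{4}$$
Indeed, both sides define cells $\mathrm{id}_X\to N(\mathrm{id}_{LX})$ with the same boundaries, and by (3) they agree on the elements $1_\xi$.

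**Step 2: the unit.** Put $\iota_x=\eta(1_x)$ and $\iota_m=\eta(1_m)$. These are natural and compatible with boundaries, and
$$\eta\xi=L\hat\xi\circ\iota_x,\qquad\eta\mu=L\hat\mu\circ\iota_m.\tag{5}$$
Precomposition with $\iota_x$ is the bijection $\mathbb E_0(LYx,e)\cong\widehat{\mathbb D}_0(Yx,Ne)\cong\mathbb E_0(Fx,e)$. So $\iota_x$ is invertible, and likewise so is $\iota_m$. Equation (3) for $\boldsymbol\mu=(1,\dots,1)$ says that $\iota$ is a transformation $F\to LY$.

**Step 3: extending a transformation.** Given $\alpha\colon F\to GY$, define
$$\theta\xi=G\hat\xi\circ\alpha_x,\qquad\theta\mu=G\hat\mu\circ\alpha_m,\qquad\theta_X(u)=G_X\circ\theta u.$$
In the last formula, $u$ is regarded as an element of the module $\mathrm{id}_X$. These assignments are natural in $x$ and $m$ and respect boundaries. By (2), the naturality of the comparisons of $G$, and the transformation axiom for $\alpha$,
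$$G_{\mathbf M}\circ\theta(c\boldsymbol\mu)=\langle G\hat\mu_i\rangle_i\circ G_{Y\mathbf m}\circ G(Y_{\mathbf m})\circ\alpha_{\langle\mathbf m\rangle}=\langle\theta\boldsymbol\mu\rangle\circ F_{\mathbf m}.\tag{6}$$

For $n=0$, equation (6) says that $\theta_X(1_\xi)=1_{\theta\xi}$. Next, (1) for an empty block followed by the block $M$ gives
$$G\ell=\ell\circ\langle G_X,1\rangle\circ G_{(\mathrm{id}_X,M)}.$$
Combining this with (6), we obtain, for $u\in X_1(k)$ and $\mu\in M(m)$,
$$\theta(u\cdot\mu)=G\ell\circ\theta(c(u,\mu))=\ell\circ\langle\theta_X(u),\theta\mu\rangle\circ F_{(k,m)}=\theta_X(u)\cdot\theta\mu.$$
The same argument applies to right actions. Taking $M=\mathrm{id}_X$, composing with $G_X$, and using naturality of $\ell$ gives $\theta_X(u\cdot v)=\theta_X(u)\cdot\theta_X(v)$.

We therefore have presheaf morphisms $\theta_X\colon X\to N(GX)$, and cells $\theta_M\colon M\to N(GM)$ with boundaries $\theta_X$ and $\theta_{X'}$. They are natural in $X$ and $M$, because $\widehat{f\xi}=f\circ\hat\xi$, $\widehat{\varphi\mu}=\varphi\circ\hat\mu$, and $G_X$ is natural.

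By universality they correspond to natural families $\bar\alpha_X\colon LX\to GX$ and $\bar\alpha_M\colon LM\to GM$, compatible with boundaries, such that $\bar\alpha_X\circ\eta\xi=\theta\xi$ and $\bar\alpha_M\circ\eta\mu=\theta\mu$. Equations (3) and (6), with $(*)$, give
$$G_{\mathbf M}\circ\bar\alpha_{\langle\mathbf M\rangle}=\langle\bar\alpha_{M_i}\rangle_i\circ L_{\mathbf M}.$$
So $\bar\alpha$ is a transformation. Evaluating at identities gives $\bar\alpha Y\circ\iota=\alpha$.

**Step 4: uniqueness.** Suppose that $\beta Y\circ\iota=\alpha$. By (5) and naturality, $\beta_X\circ\eta\xi=\theta\xi$ and $\beta_M\circ\eta\mu=\theta\mu$. By (4) and the nullary transformation axiom,
$$\mathrm{id}_{\beta_X}\circ\eta_X(u)=G_X\circ\beta_{\mathrm{id}_X}\circ\eta u=\theta_X(u).$$
Thus $N\beta_X\circ\eta_X=\theta_X$ and $N\beta_M\circ\eta_M=\theta_M$, so $\beta=\bar\alpha$. ∎

## 5. Proof of Theorem A

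Let $Tm$ be the cotabulator of $Ym$, so that $\widehat{\mathbb D}_0(Tm,X)\cong X_1(m)$.

**Lemma 5.1.**

(a) *Every presheaf is an iterated small colimit in $\widehat{\mathbb D}_0$ of presheaves $Yx$ and $Tm$.*

(b) *Every module $M\colon X\nrightarrow X'$ is obtained from modules $Ym$ by iterated span-indexed colimits. The only presheaves occurring in the diagrams are $X$, $X'$ and representables.*

*Proof.* (a) Let $\mathcal G$ be the full subcategory on the $Yx$ and $Tm$, and let $P$ be the colimit of $\mathcal G/X\to\widehat{\mathbb D}_0$. A morphism $P\to Z$ is a natural transformation $\widehat{\mathbb D}_0(-,X)\to\widehat{\mathbb D}_0(-,Z)$ on $\mathcal G$.

Such a transformation consists of functions $X_0\to Z_0$ and $X_1\to Z_1$. They commute with $s$, $t$, units and all $\sigma^*$, since these operations are induced by morphisms of $\mathcal G$. Conversely, every morphism $X\to Z$ gives such a transformation. So morphisms $X\to Z$ are exactly the transformations that preserve products.

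Let $[u]\in P_1(m)$ be the element corresponding to $u\in X_1(m)$. It follows that $X$ is the coequalizer of the two maps
$$\coprod_{(u,v)}T(m\odot n)\rightrightarrows P$$
that classify $[u\cdot v]$ and $[u]\cdot[v]$, where $(u,v)$ ranges over matching pairs.

(b) Let $A^\triangleright$ denote a category $A$ with a terminal object adjoined. A functor $d\colon A\to\widehat{\mathbb D}_1$ with cocones $sd\to X$ and $td\to X'$ is a diagram of shape $A^\triangleright\leftarrow A\to A^\triangleright$. It has a colimit $X\nrightarrow X'$.

First let $A$ be the category of elements of $M$, with $d(m,\mu)=Ym$ and cocones $\widehat{s\mu}$ and $\widehat{t\mu}$. Call the colimit $P$, and let $[\mu]\in P(m)$ be the element corresponding to $\mu$. A cell $P\to M'$ is a triple $(f,g,\varphi)$ in which $\varphi\colon M\to M'$ is natural and respects boundaries, but need not be equivariant.

Next let $A$ be the discrete set of matching pairs $(u,\mu)$ and $(\mu,u')$. Send each pair to the representable module on its underlying composite proarrow, with cocones given by its outer boundaries. Call the colimit $R$.

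There are two globular cells $R\rightrightarrows P$. One classifies the elements $[u\cdot\mu]$ and $[\mu\cdot u']$, and the other classifies $u\cdot[\mu]$ and $[\mu]\cdot u'$. A triple $(f,g,\varphi)$ coequalizes them exactly when it is equivariant. So $M$ is their colimit, of shape $1\leftarrow(\bullet\rightrightarrows\bullet)\to1$. ∎

The functor $X\mapsto X_0$ from $\widehat{\mathbb D}_0$ to $[\mathbb D_0^{\mathrm{op}},\mathsf{Set}]$ has a left adjoint, namely the cocontinuous extension of $Y_0$. It also has a right adjoint, which equips $Z$ with $Z_1(m)=Z(sm)\times Z(tm)$. It therefore preserves colimits, and so the unit of the first adjunction is invertible.

Hence $\widehat{\mathbb D}^{\mathrm c}_0\simeq[\mathbb D_0^{\mathrm{op}},\mathsf{Set}]$ is coreflective in $\widehat{\mathbb D}_0$, and so closed under colimits. It follows that $\widehat{\mathbb D}^{\mathrm c}$ is a conically cocomplete class of weights, with colimits computed in $\widehat{\mathbb D}$.

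### Parts (1) and (2)

Let $\mathbb A$ be $\widehat{\mathbb D}$ or $\widehat{\mathbb D}^{\mathrm c}$. In the second case, omit all mention of cotabulators and of $Tm$ below, and insert the word "conically" as needed. Let $F\colon\mathbb D\to\mathbb E$ be colax, with $\mathbb E$ cocomplete.

*Weighted colimits exist.* The functor $\widehat{\mathbb D}_0(X,N-)$ is represented by $Fx$ when $X=Yx$, and by the cotabulator of $Fm$ when $X=Tm$. The presheaves for which it is representable are closed under small colimits. So we can choose $LX$ and $\eta_X$ for all $X$ in $\mathbb A$, and $L_0$ preserves colimits.

Call a module *good* if it has a universal arrow to $N_1$ over the chosen $\eta_X$ and $\eta_{X'}$. Each $Ym$ is good: extend $Fm$ along the isomorphisms $Fx\cong LYx$ at its two ends.

Suppose $M$ is a span-indexed colimit of a diagram $d$ of good modules. Then $Ld$ is defined. Let $q$ be its colimit over the images under $L_0$ of the outer cocones. Naturally in $q'$, and compatibly with boundaries,
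$$\mathbb E_1(q,q')\cong\mathrm{Cocone}(Ld,q')\cong\mathrm{Cocone}(d,Nq')\cong\widehat{\mathbb D}_1(M,Nq').\tag{7}$$
So $M$ is good. By Lemma 5.1(b), every module in $\mathbb A$ is good, and Theorem 4.1 gives a colax functor $L$ with $LY\cong F$.

*$L$ is cocontinuous.* By (7), it preserves span-indexed colimits. If $\tau\colon M\to\mathrm{id}_Z$ is a cotabulator, then
$$\mathbb E_0(LZ,e)\cong\widehat{\mathbb D}_0(Z,Ne)\cong\widehat{\mathbb D}_1(M,N\,\mathrm{id}_e)\cong\mathbb E_1(LM,\mathrm{id}_e).$$
By (4), this bijection is $h\mapsto\mathrm{id}_h\circ L_Z\circ L\tau$. So $L$ preserves cotabulators. This proves that restriction along $Y$ is essentially surjective.

*Restriction is fully faithful.* Let $G$ be cocontinuous, and construct $L$ from $F=GY$. By Theorem 4.1, there is $\varepsilon\colon L\to G$ with $\varepsilon Y\circ\iota=1$. It is invertible at each $Yx$ and $Ym$.

By the nullary transformation axiom, $\varepsilon_{Tm}$ is the map of cotabulators induced by $\varepsilon_{Ym}$, so it is invertible. Both functors preserve colimits. Hence $\varepsilon$ is invertible at every presheaf in $\mathbb A$, and then, by Lemma 5.1(b), at every module. Thus $G\cong L$, and Theorem 4.1 shows that transformations $G\to H$ correspond, by restriction, to transformations $GY\to HY$. ∎

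### Part (3)

Coproducts in $\widehat{\mathbb D}$, including those indexed by spans of sets, are pointwise disjoint unions. Regard a family $(x_i)$ as the labelled presheaf $\coprod_iYx_i$, and a span-indexed family $(m_a)$ as the labelled module $\coprod_aYm_a$. By Lemma 3.2, the morphisms and cells between these are exactly those of $\mathbb F\mathsf{am}(\mathbb D)$.

A matching tuple in a string of such modules belongs to a single element of the composite indexing span. Each axiom for a multicell involves only one such element. By Lemma 3.2 again, the weak composite is therefore the componentwise composite of families. So $\mathbb F\mathsf{am}(\mathbb D)$ is a class of weights, and its coproducts are coproducts in $\widehat{\mathbb D}$.

If $\mathbb E$ has coproducts in Patterson's sense, the chosen coproducts $\sum_iFx_i$ and $\sum_aFm_a$ are the required weighted colimits. By (7), $L$ preserves coproducts. Every family is a coproduct of singletons, so $\varepsilon$ is invertible whenever $G$ preserves coproducts. The equivalence follows as before. ∎

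The proof of part (3) also covers large $\mathbb D$, by taking presheaves valued in a larger universe.

**Remark 5.2.** We have shown that a cocomplete $\mathbb E$ has all weighted colimits of all small colax diagrams. A morphism from the terminal presheaf to $Ne$ is a double cocone in the sense of Grandis and Paré. So these colimits include their double colimits, with the one-dimensional universal property. A cocontinuous colax functor $H$ preserves all weighted colimits, because $HL$ is the cocontinuous extension of $HF$.

## 6. Proof of Theorem B

Let $\mathbb D$ be a small equipment. A *premodule* is a module without the actions. A *precell* is defined like a multicell, without the balancing and equivariance conditions.

**Composing premodules.** Let $M\colon X\nrightarrow X'$ and $M'\colon X'\nrightarrow X''$ be premodules. Define three categories:

- $B=\mathrm{el}(X_0)\times\mathrm{el}(X''_0)$, the product of the categories of elements;
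- $C=\mathbb D_1\times_{\mathbb D_0\times\mathbb D_0}B$;
- $S=\mathbb D_2\times_{\mathbb D_0\times\mathbb D_0}B$, formed using the outer boundaries.

Premodules $X\nrightarrow X''$ are ordinary presheaves on $C$. The matching pairs for $(M,M')$ form a presheaf $K$ on $S$. Composition gives a functor $\kappa\colon S\to C$. Let $M*M'$ be the left Kan extension of $K$ along $\kappa^{\mathrm{op}}$.

Since $\mathbb D$ is an equipment, $S$ and $C$ are fibred over $B$, and $\kappa$ preserves cartesian morphisms. So, for $k\in C$, the vertical morphisms $k\to\kappa(\sigma)$ form a coreflective subcategory of $k\downarrow\kappa$. The Kan extension is therefore computed in the fibres over $B$. Consequently, it remains a Kan extension after pullback along any functor $B'\to B$.

Let $\mathbf P$ and $\mathbf Q$ be strings of premodules ending at $X$ and starting at $X''$, respectively. Take $B'$ to be the product of their categories of matching tuples, mapped to $B$ by the inner boundaries. Fix a target premodule $R$ and outer boundary morphisms. Let $R'$ be the presheaf on $B'\times_BC$ whose elements are the elements of $R$ over the total composite proarrow with the prescribed boundaries.

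Precells $(\mathbf P,M*M',\mathbf Q)\to R$ are maps from the pullback of $M*M'$ to $R'$. Precells $(\mathbf P,M,M',\mathbf Q)\to R$ are maps from the pullback of $K$ to the restriction of $R'$ to $B'\times_BS$. By the previous paragraph, these correspond bijectively. Thus $(M,M')\to M*M'$ is opcartesian among precells.

**Composing modules.** Now let $M$ and $M'$ be modules. Let $M\otimes M'$ be the pointwise coequalizer of the two maps
$$(M*X'_1)*M'\rightrightarrows M*M'$$
induced by the actions. By the opcartesian property, precells out of $(\mathbf P,M\otimes M',\mathbf Q)$ correspond to precells out of $(\mathbf P,M,M',\mathbf Q)$ that are balanced between $M$ and $M'$.

It follows that there are unique precells satisfying
$$u\cdot(\mu\otimes\mu')=(u\cdot\mu)\otimes\mu',\qquad(\mu\otimes\mu')\cdot u=\mu\otimes(\mu'\cdot u).$$
It also follows that an equation between precells having $M\otimes M'$ as an input can be checked on the elements $\mu\otimes\mu'$. This verifies the module axioms for $M\otimes M'$. It shows too that a precell out of a string of modules $(\mathbf P,M\otimes M',\mathbf Q)$ is a multicell exactly when its restriction to $(\mathbf P,M,M',\mathbf Q)$ is one.

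Hence $(M,M')\to M\otimes M'$ is opcartesian in $\widehat{\mathbb D}$, and $\widehat{\mathbb D}$ is a double category. It has restrictions by Lemma 3.1, so it is an equipment. The same holds for $\widehat{\mathbb D}^{\mathrm c}$, which contains all modules between its objects.

For the terminal double category, presheaves are small categories and modules are profunctors. The colimits of the representable presheaf are the discrete categories, between which profunctors are spans. ∎

A colax functor from the terminal double category is a *comonad*: a proarrow $e\nrightarrow e$ with a globular comultiplication and counit satisfying the usual laws. This gives the following.

**Corollary 6.1.** *For a cocomplete double category $\mathbb E$, cocontinuous colax functors $\mathbb P\mathsf{rof}\to\mathbb E$ are equivalent to comonads in $\mathbb E$. Dually, for a complete category $\mathcal C$, continuous lax functors $\mathbb P\mathsf{rof}^{\mathrm{op}}\to\mathbb S\mathsf{pan}(\mathcal C)$ are equivalent to categories internal to $\mathcal C$.*

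## 7. Proof of Theorem C

A *free cocompletion of $\mathbb D$ among double categories* is a colax functor $K\colon\mathbb D\to\mathbb B$, with $\mathbb B$ a cocomplete double category, such that restriction along $K$ is an equivalence as in Theorem A(1) for every cocomplete double category $\mathbb E$. The conical version is defined in the same way. The following argument rules out both.

**The example.** Let $\mathbb D$ have objects $x,y,z,z',w$ and a single nonidentity arrow $g\colon z'\to z$. Its proarrows form the free category on
$$m\colon x\nrightarrow y,\qquad n\colon y\nrightarrow z,\qquad k\colon x\nrightarrow z',\qquad l\colon z'\nrightarrow w.$$
Its only nonidentity cells are $\mathrm{id}_g$ and a cell $\chi\colon k\to m\odot n$ with boundaries $(1_x,g)$.

No two nonidentity cells compose in $\mathbb D_1$. The only nonidentity morphisms of $\mathbb D_2$ are
$$(1_{\mathrm{id}_x},\chi),\qquad(\chi,\mathrm{id}_g),\qquad(\mathrm{id}_g,\mathrm{id}_g),\tag{8}$$
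and their composites are fixed by the unit laws. So $\mathbb D$ is a finite strict double category.

**Test double categories.** For $\Sigma\subseteq\{0,1,2,3\}$, let $\mathbb U_\Sigma$ be the double category of upper triangular matrices of spans. Its objects are tuples of sets $(S_i)_{i\in\Sigma}$. A proarrow $S\nrightarrow S'$ is a family of spans $P_{ij}\colon S_i\nrightarrow S'_j$ for $i\le j$. Arrows and cells are entrywise, and
$$(P\odot P')_{ij}=\coprod_{h\in\Sigma,\ i\le h\le j}P_{ih}\odot P'_{hj}.$$
Identity proarrows have empty off-diagonal entries.

Restrictions, limits of objects and limits in the hom-categories exist and are entrywise. The tabulator of $P$ is the tuple of apexes of the $P_{ii}$. By Lemma 2.4, $\mathbb U_\Sigma^{\mathrm{op}}$ is a cocomplete double category.

For $\Sigma'\subseteq\Sigma$, the projection $\mathbb U_\Sigma\to\mathbb U_{\Sigma'}$ is lax, via the inclusions of summands, and preserves all these limits. Its opposite is therefore a cocontinuous colax functor.

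Call a colax functor into $\mathbb U_\Sigma^{\mathrm{op}}$ a *system*. Explicitly, a system consists of ordinary presheaves $X^i$ on the category of objects, premodules $M^{ij}\colon X^i\nrightarrow X^j$ for $i\le j$, units in $M^{ii}$, and products
$$M^{ih}(p)\times_{X^h}M^{hj}(q)\to M^{ij}(p\odot q)$$
that are natural, associative and unital. Composing with a projection gives a *face* of the system. Faces of cocontinuous systems are cocontinuous.

**Two systems on $\mathbb D$.** For $\epsilon\in\{0,1\}$, define a system $Z_\epsilon$ with $\Sigma=\{0,1,2,3\}$. Each $X^i$ is terminal, and each $M^{ii}$ consists of just the units. The remaining nonempty sets are
$$M^{01}(m)=\{\mu\},\qquad M^{12}(n)=\{\nu\},\qquad M^{23}(l)=\{\lambda\},$$
$$M^{02}(m\odot n)=\{\pi\},\qquad M^{02}(k)=\{\omega\},\qquad M^{03}(k\odot l)=\{0,1\}.$$
Put $\chi^*\pi=\omega$. There are just two products that do not involve a unit, and we set
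$$\mu\cdot\nu=\pi,\qquad\omega\cdot\lambda=\epsilon.$$
Associativity holds because no three nonunits are composable. Naturality holds because the target of each morphism in (8) contains an identity proarrow, over which the only elements are units.

The systems $Z_0$ and $Z_1$ have the same faces on $\{1,2,3\}$ and on $\{0,1,3\}$.

**The contradiction.** Suppose that $K\colon\mathbb D\to\mathbb B$ is a free cocompletion. Each $Z_\epsilon$ is isomorphic to the restriction of a cocontinuous system $\tilde Z_\epsilon$ on $\mathbb B$. We identify elements along these isomorphisms.

By full faithfulness, the identity maps of the two common faces extend to isomorphisms
$$\Phi\colon\tilde Z_0|_{\{1,2,3\}}\to\tilde Z_1|_{\{1,2,3\}},\qquad\Psi\colon\tilde Z_0|_{\{0,1,3\}}\to\tilde Z_1|_{\{0,1,3\}}.$$
By faithfulness, $\Phi$ and $\Psi$ agree on the face $\{1,3\}$.

By Lemma 2.4, $\mathbb B$ is an equipment. Let $\rho\colon n'\to Kn$ be the restriction along $(1,Kg)$. Then $1_{Km}\odot\rho$ is cartesian, so
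$$K_{(m,n)}\circ K\chi=(1_{Km}\odot\rho)\circ\chi'$$
for a globular cell $\chi'\colon Kk\to Km\odot n'$.

From now on, products are taken in $\tilde Z_\epsilon$. The factorization gives $\omega=\chi'^*(\mu\cdot\rho^*\nu)$. The elements $\rho^*\nu$ and $\lambda$ match, because $X^2(Kz')$ is a singleton. Since $\chi'$ is globular, naturality and associativity give
$$\epsilon=K_{(k,l)}^*(\omega\cdot\lambda)=K_{(k,l)}^*\,(\chi'\odot1_{Kl})^*\bigl(\mu\cdot(\rho^*\nu\cdot\lambda)\bigr).\tag{9}$$

The element $\rho^*\nu\cdot\lambda$ is computed in the face $\{1,2,3\}$, so $\Phi$ sends its value in $\tilde Z_0$ to its value in $\tilde Z_1$. It lies in $M^{13}$, so $\Psi$ does the same. The remaining operations on the right of (9) take place in the face $\{0,1,3\}$. Hence $\Psi(0)=1$.

But $\Psi$ extends the identity, so $\Psi(0)=0$. This contradiction proves Theorem C. ∎

By Theorem A, this $\mathbb D$ does have a free cocompletion among oplax double categories, and that cocompletion cannot be a double category. We have not determined exactly which small double categories, beyond equipments, have a free cocompletion among double categories.
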